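\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{facts}[thm]{Facts}
\newtheorem{construction}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator*{\LIM}{LIM}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbB}{\mathbb B}
\newcommand{\cD}{\mathcal D}
\newcommand{\xz}{\boxtimes}
\newcommand{\cb}{\mathrm{cb}}
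\newcommand{\OpBim}{\mathsf{OpBim}}
\newcommand{\CAlg}{\mathsf{C^*Alg}}
\newcommand{\Cs}{$\rm C^*$}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}\ }

\begin{document}
\title{Condensation completeness for operator bimodules over \texorpdfstring{\Cs}{C*}-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Hern\'andez Palomares, Jones, and Penneys proved that every Q-system of correspondences over a unital \Cs-algebra splits.
We show that this theorem needs no inner product, no adjoints, and no units:
every completely contractive condensation algebra in the 2-category of arbitrary \Cs-algebras and operator bimodules splits through a \Cs-algebra.
The norm bound $1$ is optimal.
For each $\varepsilon>0$, we construct a condensation algebra whose structure maps have completely bounded norm at most $1+\varepsilon$ and which splits through no \Cs-algebra.
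\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{condensation algebra} in a 2-category is a 1-endomorphism $Q$ with an associative multiplication $m:Q\xz Q\to Q$ and a $Q$-bimodular section $\Delta$ of $m$.
These are the 2-categorical idempotents of \cite{GJF19}; see also \cite{DR18}.
Such an idempotent \emph{splits} if $Q\cong X\xz_D Y$ for some object $D$, in such a way that $m$ and $\Delta$ come from a retraction of $Y\xz X$ onto the identity of $D$.
A \emph{Q-system} \cite{Lon94} is a condensation algebra in a \Cs\ 2-category which has a unit and satisfies $\Delta=m^\dag$.

By \cite[Thm.~A]{CHJP22}, all Q-systems split in the 2-category $\CAlg$ of unital \Cs-algebras, right correspondences, and adjointable intertwiners.
That theorem assumes that
\begin{enumerate}[label=(A\arabic*)]
\item\label{A:base} the base \Cs-algebra $B$ is unital,
\item\label{A:unit} $Q$ has a unit, which forces finite index,
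\item\label{A:Hilbert} $Q$ has a $B$-valued inner product, and
\item\label{A:dagger} $m$ is adjointable, with adjoint $\Delta$.
\end{enumerate}
Later work has relaxed some of these in particular settings.
Crisp treats Frobenius algebras over non-unital \Cs-algebras under a finite numerical index condition \cite{Cri21}.
Discrete infinite index extensions are realized from algebra objects over a unitary tensor category in \cite{HN23}, following \cite{JP19}.
Giorgetti, Yuan, and Zhao show that separable algebras in multitensor \Cs-categories are isomorphic to Q-systems \cite{GYZ23}.
In each case an involution is available from the start, on the algebra or on the ambient category.

Here we remove \ref{A:base}--\ref{A:dagger} simultaneously.
By a theorem of Blecher \cite{Ble97}, the relative tensor product of correspondences is their module Haagerup tensor product.
Q-systems are therefore condensation algebras in the much larger 2-category $\OpBim$ of all \Cs-algebras, operator bimodules, and completely contractive bimodule maps.
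This 2-category has no dagger.
It contains, for instance, the condensation algebra $B\xz_DB$ attached to any conditional expectation $B\to D$, of finite or infinite index.
Our main theorem says that its idempotents still produce nothing but \Cs-algebras.

\begin{thmalpha}\label{thm:main}
The 2-category $\OpBim$ is condensation complete.
That is, let $B$ be a \Cs-algebra, and let $(Q,m,\Delta)$ be a condensation algebra of operator $B-B$ bimodules with $\|m\|_\cb,\|\Delta\|_\cb\le1$.
Then there are a \Cs-algebra $D$, operator bimodules ${}_BX_D$ and ${}_DY_B$, completely contractive bimodule maps
\[
\ev:Y\xz_BX\to D,\qquad \tau:D\to Y\xz_BX,\qquad \ev\circ\,\tau=\id_D,
\]
and a completely isometric bimodule isomorphism $X\xz_DY\cong Q$ under which $m=\id\xz\ev\xz\id$ and $\Delta=\id\xz\,\tau\xz\id$.
\end{thmalpha}

When $Q$ does have an inner product, the splitting is automatically unitary.

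\begin{coralpha}\label{cor:unitary}
In Theorem \ref{thm:main}, suppose $Q$ is a correspondence.
Then $\Delta=m^\dag$, and the splitting may be chosen so that $X,Y$ are correspondences, $\tau=\ev^\dag$, and $X\xz_DY\cong Q$ unitarily.
If moreover $B$ and $Q$ are unital, then $D$ is unital, $D\cong Q$ as algebras, and $Y$ is a unitarily separable dual of $X$.
\end{coralpha}

The last sentence is equivalent to \cite[Thm.~A]{CHJP22} by \cite[Thm.~3.36]{CHJP22}.
The first part splits the \emph{unitary condensation algebras} defined in \cite[\S3.1]{CHJP22}.
Every \Cs-algebra splits one of these over its unitization (Example \ref{ex:unitary}), so completing $\CAlg$ with respect to them adds exactly the non-unital \Cs-algebras.

The realization of \cite{CHJP22} puts an involution on $Q$ itself.
This cannot work for us: the first row of $M_2(\bbC)$ is a condensation algebra over $\bbC$ which is not semisimple.
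Instead, we map $Q$ to a universal operator algebra $R$ and find $D$ as a hereditary subalgebra of $R$.
The main tool is a decomposition of $\Delta(q)$, obtained by averaging $N$ iterates of $\Delta$, for which a telescoping sum gives errors of size $N^{-1/2}$ uniformly over all representations.
We use it to show that $\Delta$ has a support projection $e\in R^{**}$, that $e$ is open, and that $eR^{**}e$ is self-adjoint.
Hay's theorem, in the form of \cite{BHN08}, then supplies enough elements of $D=R\cap eR^{**}e$.

Two of the ingredients have well-known precursors.
Paulsen and Smith insert operators between the legs of a Haagerup diagonal in \cite{PS02}, which concerns unital operator algebras over $B=\bbC$.
Self-adjointness is detected through invariant subspaces in \cite{Ble99}.
For $B=\bbC$, structure theorems in the same spirit are known for biprojective algebras \cite{Sel79,Ari02} and for commutative Frobenius algebras on Hilbert spaces \cite{AH12,Poi20}.

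The only analytic hypothesis on $m$ and $\Delta$ in Theorem \ref{thm:main} is the norm bound.
In view of \cite{GYZ23}, one might expect complete boundedness to be enough.
It is not, and no constant larger than $1$ will do.

\begin{thmalpha}\label{thm:sharp}
For every $\varepsilon>0$ there are a unital \Cs-algebra $B$ and a condensation algebra $(Q,m,\Delta)$ of operator $B-B$ bimodules, with $\|m\|_\cb\le1+\varepsilon$ and $\|\Delta\|_\cb\le1$, which does not split through any \Cs-algebra, even by completely bounded maps.
\end{thmalpha}

To prove this, we construct a bimodule projection of completely bounded norm at most $1+\varepsilon$ from a \Cs-algebra onto a subalgebra which is not isomorphic to a \Cs-algebra.
The use of an almost disjoint family in this construction is borrowed from \cite{CFO14}; see also \cite{Vig15}.
Our $B$ is $2$-subhomogeneous and non-separable, and we do not know whether there is a separable example.

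\section{Background}

In this section, we collect the operator space results we use and define condensation algebras.
Our general reference is \cite{BLM04}.

\subsection{Operator bimodules}

\begin{nota}
Operator spaces are complete, and $[\,\cdot\,]$ denotes closed linear span.
A \emph{matrix} over an operator space $E$ is an element of $\mathbb K(\ell^2)\otimes_{\min}E$.
This includes finite matrices, rows, columns, and finite block matrices of matrices.
Maps are applied to matrices entrywise.
For matrices $x$ over $E$ and $y$ over $F$, we write $x\odot y=(\sum_kx_{ik}\otimes y_{kj})_{i,j}$, a matrix over the Haagerup tensor product $E\otimes_hF$.
If an algebra $B$ acts on the right of $E$ and on the left of $F$, then
\[
E\xz_BF:=(E\otimes_hF)/[\,xb\otimes y-x\otimes by\,].
\]
\end{nota}

\begin{defn}
An \emph{operator $B-D$ bimodule} over \Cs-algebras $B,D$ is an operator space $X$ with commuting, nondegenerate, completely contractive actions $B\otimes_hX\to X$ and $X\otimes_hD\to X$.
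These are the 1-morphisms of $\OpBim$.
They are composed by $\xz$, and the 2-morphisms are the completely contractive bimodule maps.
\end{defn}

\begin{facts}
We use the following properties of the Haagerup tensor product.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H:factor}
\cite[\S\S1.5, 3.4]{BLM04}
It is associative, functorial for complete contractions, and preserves complete quotient maps.
An iterated balanced product is thus the quotient of the multiple Haagerup product by all the balancing relations.
We have $\|x\odot y\|\le\|x\|\|y\|$, and every matrix over $E\xz_BF$ of norm $<1$ equals $x\odot y$ for matrices with $\|x\|,\|y\|<1$.

\item\label{H:CSPS}
Let $E$ and $F$ be right and left operator modules over a unital \Cs-algebra $B$.
Every complete contraction $f:E\xz_BF\to\bbB(H,H')$ has the form $f(x\otimes y)=\phi(x)\psi(y)$.
Here $K$ is a Hilbert space with a unital $*$-representation of $B$, the maps $\phi:E\to\bbB(K,H')$ and $\psi:F\to\bbB(H,K)$ are complete contractions, and $\psi$ is left $B$-linear.

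Indeed, the Christensen--Sinclair--Paulsen--Smith theorem \cite[\S1.5]{BLM04} gives $f(xb\otimes y)=\phi(x)b\psi_0(y)$ for some such $K$ and complete contractions $\phi,\psi_0$.
Let $\psi$ be $\psi_0$ followed by the projection onto $[B\phi(E)^*H']$.

\item\label{H:injective}
\cite[Cor., p.~411]{AP02}
If $B$ is a \Cs-algebra and $F_0\subset F$ is a closed submodule, then $E\xz_BF_0\to E\xz_BF$ is a complete isometry.

\item\label{H:Hilbert}
\cite{Ble97}, \cite[\S\S8.1, 8.2]{BLM04}
Right Hilbert \Cs-modules are canonically operator modules.
Bounded module maps between them are completely bounded with the same norm, and $\xz$ is the usual relative tensor product of correspondences.
Suppose the identity of a right operator module $E$ is a point-norm limit of composites $E\to F_\lambda\to E$ of completely contractive module maps, where the $F_\lambda$ are Hilbert modules.
Then $E$ is a Hilbert module with its canonical matrix norms.

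\item\label{H:adjoint}
If $f,g$ are contractive module maps between Hilbert modules and $fg=\id$, then $g=f^\dag$.

Indeed, contractive module maps satisfy $\langle fx|fx\rangle\le\langle x|x\rangle$ \cite[Thm.~2.8]{Pas73}.
So the positive form $\langle x|x'\rangle-\langle fx|fx'\rangle$ vanishes when $x=x'=gy$, and Cauchy--Schwarz gives $\langle gy|x'\rangle=\langle y|fx'\rangle$.
Applying this to the actions of unitaries, we see that an operator bimodule which is a right Hilbert module is a correspondence.
\end{enumerate}
\end{facts}

\begin{facts}
Let $U$ be a unital \Cs-algebra.
For a closed subspace $E\subset U$, we identify $E^{**}$ with the weak* closure of $E$ in $U^{**}$, so that $E^{**}\cap U=E$.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O:reflexive}
If $x\in U^{**}$ and $x\xi\in[E\xi]$ for every vector $\xi$ in every representation of $U$, then $x\in E^{**}$.
This follows from Hahn--Banach, as every functional on $U$ is a matrix coefficient.
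\item\label{O:face}
A projection $e\in U^{**}$ is \emph{open}, i.e., the supremum of an increasing net in $U_+$, if and only if the set of states vanishing on $e$ is weak* closed \cite[\S\S3.10, 3.11]{Ped79}.
\item\label{O:Hay}
If $A\subset U$ is a closed subalgebra and a projection $e\in A^{**}$ is open in $U^{**}$, then $e\in(A\cap eA^{**}e)^{**}$ \cite[Thm.~2.4]{BHN08}.
\end{enumerate}
\end{facts}

\subsection{Condensation algebras}

\begin{defn}\label{defn:condensation}
A \emph{condensation algebra} over $B$ is an operator $B-B$ bimodule $Q$ with completely bounded bimodule maps $m:Q\xz_BQ\to Q$ and $\Delta:Q\to Q\xz_BQ$ subject to the following axioms, in which $pq:=m(p\otimes q)$.
\begin{enumerate}[label=(C\arabic*)]
\item (associativity) $(pq)r=p(qr)$.
\item\label{C:Frobenius} (Frobenius) $p\Delta(q)=\Delta(pq)=\Delta(p)q$.
\item\label{C:separable} (separable) $m\circ\Delta=\id_Q$.
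\end{enumerate}
Coassociativity is a consequence of these.
We call $Q$ \emph{contractive} if $m$ and $\Delta$ are complete contractions.
A \emph{splitting} consists of the data in Theorem \ref{thm:main}.
In a \emph{completely bounded splitting}, we only ask that $\ev$, $\tau$, the isomorphism $X\xz_DY\to Q$, and its inverse be completely bounded.
\end{defn}

\begin{ex}\label{ex:unitary}
By \ref{H:Hilbert}, Q-systems and unitary condensation algebras in $\CAlg$ are contractive condensation algebras.
Any \Cs-algebra $D$ is a unitary condensation algebra over its unitization, and it is split by $X=Y=D$.
\end{ex}

\begin{ex}\label{ex:expectation}
Let $B$ be a unital \Cs-algebra, $\cD\subset B$ a closed unital subalgebra, and $E:B\to\cD$ a completely bounded $\cD$-bimodule projection.
Set $Q=B\xz_\cD B$, so that $Q\xz_BQ=B\xz_\cD B\xz_\cD B$.
The maps
\[
m(a\otimes b\otimes c)=aE(b)\otimes c
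\qquad\text{and}\qquad
\Delta(a\otimes c)=a\otimes1\otimes c
\]
make $Q$ a condensation algebra with $\|m\|_\cb\le\|E\|_\cb$ and $\|\Delta\|_\cb\le1$.
It is contractive when $E$ is a conditional expectation onto a \Cs-subalgebra.
Even for $\bbC\subset\bbC^2$, the operator bimodule $Q$ is not a correspondence.
\end{ex}

\section{Realization of condensation algebras}\label{sec:realization}

In this section and the next, $Q$ is a contractive condensation algebra over $B$.
We assume that $B$ is unital.
This loses nothing: the actions on $Q$ extend completely contractively to the unitization, balanced tensor products do not change, and the bimodules $X,Y$ constructed below inherit nondegeneracy over the original algebra from $Q$.

\subsection{Representations}

\begin{defn}
A \emph{representation} of $Q$ is a Hilbert space $K$ with a unital $*$-representation of $B$ and a completely contractive, multiplicative $B$-bimodule map $Q\to\bbB(K)$.
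Let $U$ be the universal unital \Cs-algebra for these representations, and let $\pi:Q\to U$ be the canonical map.
We identify representations of $Q$ with unital $*$-representations of $U$.
Set
\[
R:=[\pi(Q)]\qquad\text{and}\qquad A:=[B+R].
\]
Then $A$ is a closed unital subalgebra of $U$, and $R$ is an ideal of $A$.
If $K_1\subset K$ is a closed $A$-invariant subspace, then $K_1$ and $K/K_1$ are again representations of $Q$.
\end{defn}

Since $Q$ need not be an operator algebra in its given norm, we first show that it has enough representations.

\begin{prop}\label{prop:middle}
For matrices $p,q,r$ over $Q$, we have $\|pqr\|\le\|p\|\,\|\pi(q)\|\,\|r\|$.
Hence there is a unique complete contraction
\[
\{\,\cdot\,,\,\cdot\,,\,\cdot\,\}:Q\otimes_hR\otimes_hQ\to Q
\qquad\text{with}\qquad
\{p,\pi(q),r\}=pqr.
\]
\end{prop}
\begin{proof}
It suffices to treat finite matrices.
Let $\psi_0:Q\to\bbB(H)$ be a complete isometry and $K_0=H$.
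Apply \ref{H:CSPS} recursively to $\psi_{j-1}\circ m$.
For $j\ge1$, this gives $*$-representations $K_j$ of $B$ and complete contractions $\phi_j:Q\to\bbB(K_j,K_{j-1})$ and $\psi_j:Q\to\bbB(H,K_j)$, with $\psi_j$ left $B$-linear, such that
\begin{equation}\label{eq:recursion}
\psi_{j-1}(pq)=\phi_j(p)\psi_j(q).
\end{equation}
For $\xi=\sum q_k\otimes h_k$ in the algebraic tensor product $Q\otimes H$, put $\psi_j(\xi)=\sum\psi_j(q_k)h_k$.
Fix a Banach limit, and let $K$ be the Hilbert space obtained from the seminorm
\[
\|\xi\|_K^2:=\LIM_j\|\psi_j(\xi)\|^2.
\]
The left action of $B$ gives a unital $*$-representation on $K$.
By \eqref{eq:recursion} and shift invariance of the limit, left multiplication by $Q$ is completely contractive on $K$.
So $K$ is a representation of $Q$.

Suppose $\|p\|<1$.
By \ref{C:separable} and \ref{H:factor}, for each $j$ we may write $p=p_1\cdots p_j$ with contractive matrices $p_i$.
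For any tuple $\xi$ in $Q\otimes H$, we then have
\[
\|\psi_0(p\xi)\|=\|\phi_1(p_1)\cdots\phi_j(p_j)\psi_j(\xi)\|\le\|\psi_j(\xi)\|.
\]
Thus $\|\psi_0(p\xi)\|\le\|\xi\|_K$.
Taking $\xi=q(r\otimes h)$ for a tuple $h$ in $H$ gives
$\|\psi_0(pqr)h\|\le\|\pi(q)\|\,\|r\|\,\|h\|$.
\end{proof}

\subsection{The support projection}

\begin{construction}\label{construction:chain}
Let $q$ be a matrix over $Q$ with $\|q\|<1$.
By \ref{H:factor}, we can recursively choose matrices $p_j,s_j$ over $Q$ of norm $<1$ with
\[
s_0=q\qquad\text{and}\qquad\Delta(s_{j-1})=p_j\odot s_j\quad(j\ge1).
\]
We call this a \emph{chain} for $q$.
If $q$ is a column, we take the $s_j$ to be columns.
By \ref{C:separable}, $s_{j-1}=p_js_j$, and so by \ref{C:Frobenius}, $\Delta(q)=(p_1\cdots p_j)\odot s_j$ for every $j\ge1$.
Define block matrices
\[
P_N:=\frac1{\sqrt N}\begin{pmatrix}p_1&p_1p_2&\cdots&p_1\cdots p_N\end{pmatrix},
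\qquad
S_N:=\frac1{\sqrt N}\begin{pmatrix}s_1\\ \vdots\\ s_N\end{pmatrix}.
\]
Let $a_N$ be the $N\times N$ block matrix with $p_{j+1}$ in position $(j,j+1)$ for $j<N$ and zeros elsewhere.
All three are contractions, and
\begin{equation}\label{eq:average}
\Delta(q)=P_N\odot S_N,\qquad q=P_NS_N,\qquad\|a_NS_N-S_N\|\le N^{-1/2}.
\end{equation}
\end{construction}

Given a representation $K$, we write $B'$ for the commutant of $B$ on $K$.
For $T\in B'$, let $\theta_T:Q\to\bbB(K)$ be the composite of $\Delta$ with $p\otimes q\mapsto\pi(p)T\pi(q)$.
Then $\theta_1=\pi$, the map $\theta_T$ is $B$-bimodular, and
\begin{equation}\label{eq:theta}
\pi(p)\theta_T(q)=\theta_T(pq)=\theta_T(p)\pi(q).
\end{equation}
For fixed $q$, approximating $\Delta(q)$ by finite tensors approximates $T\mapsto\theta_T(q)$ in norm, uniformly in $K$, by maps $T\mapsto\sum_k\pi(p_k)T\pi(q_k)$.
In particular, $T\mapsto\theta_T(q)$ is weak* continuous.

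\begin{lem}\label{lem:support}
Each representation $K$ has a largest projection $z_K\in B'$ with $\theta_{z_K}=0$.
For every chain,
\begin{equation}\label{eq:key}
\|z_K\pi(S_N)\|\le N^{-1/2}.
\end{equation}
Moreover, the following are equivalent for $T\in B'$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $T=Tz_K$.
\item $\|T\pi(S_N)\|\to0$ for every chain.
\item $\theta_{T'T}=0$ for all $T'\in B'$.
\end{enumerate}
Likewise, $T=z_KT$ if and only if $\theta_{TT'}=0$ for all $T'\in B'$.
\end{lem}
\begin{proof}
Let $z\in B'$ be any projection with $\theta_z=0$.
Take a chain and a vector $\eta\in\ell^2\otimes K$, and put $\xi_j=\pi(s_j)\eta$.
Since $\pi=\theta_{1-z}$, we have $\xi_{j-1}=\pi(p_j)(1-z)\xi_j$, and hence
\[
\|z\xi_j\|^2=\|\xi_j\|^2-\|(1-z)\xi_j\|^2\le\|\xi_j\|^2-\|\xi_{j-1}\|^2.
\]
Summing gives $\sum_{j=1}^N\|z\xi_j\|^2\le\|\eta\|^2$, i.e., $\|z\pi(S_N)\|\le N^{-1/2}$.

Next, $(2)\Rightarrow(3)$, because $\theta_{T'T}(q)=\pi(P_N)T'T\pi(S_N)$.
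The operators satisfying (3) form a weak* closed left ideal of $B'$, which we write as $B'z_K$ for a projection $z_K$.
So $(1)\Leftrightarrow(3)$ and $\theta_{z_K}=0$.
The first paragraph now gives \eqref{eq:key} and $(1)\Rightarrow(2)$.
It also shows that any projection $z$ with $\theta_z=0$ satisfies (2), so that $z\le z_K$.

For the last claim, decompose the left factors instead, taking $p_0=q$ and $\Delta(p_{j-1})=p_j\odot s_j$.
The same computation with the vectors $\pi(p_j)^*\eta$ gives contractions $P_N',S_N'$ with
\begin{equation}\label{eq:mirror}
\Delta(q)=P_N'\odot S_N'\qquad\text{and}\qquad\|\pi(P_N')z\|\le N^{-1/2}
\end{equation}
for every projection $z\in B'$ with $\theta_z=0$.
As above, the right ideal $\{T:\theta_{TT'}=0\text{ for all }T'\}$ is then generated by the largest such projection, which is $z_K$.
\end{proof}

\begin{prop}\label{prop:open}
There is a projection $e\in U^{**}$ which acts as $e_K:=1-z_K$ in every representation $K$.
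It commutes with $B$, lies in $R^{**}$, and is open.
\end{prop}
\begin{proof}
\step{Naturality:}
Suppose $t\in\bbB(K)$ commutes with $A$, and write $z=z_K$.
For $T'\in B'$, we have $\theta_{T'zt}=\theta_{T'z}(\,\cdot\,)t=0$ and $\theta_{tzT'}=t\theta_{zT'}(\,\cdot\,)=0$.
By Lemma \ref{lem:support}, $zt=ztz=tz$.
In particular, $z_{K\oplus K'}$ commutes with the coordinate projections, so it equals $z_K\oplus z_{K'}$ by maximality.
Viewing a bounded $A$-module map $t:K\to K'$ as an operator on $K\oplus K'$, we get $te_K=e_{K'}t$.

Applied to the universal representation of $U$, this shows that its projection $e_K$ belongs to the bicommutant $U^{**}$.
We call it $e$.
Every representation embeds in a multiple of the universal one, so $e$ acts as claimed.

\step{Membership in $R^{**}$:}
Let $\xi\in K$.
On the representation $[A\xi]/[R\xi]$, the algebra $Q$ acts by zero, so its projection $e$ is zero.
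By naturality, $e\xi\in[R\xi]$.
Now apply \ref{O:reflexive}.

\step{Openness:}
Let $\omega$ be the limit along an ultrafilter of states $\omega_i$ of $U$ with $\omega_i(e)=0$.
Let $(K_i,\xi_i)$ be their GNS representations, so that $z_{K_i}\xi_i=\xi_i$.
The ultraproduct $K$ of the $K_i$ is a representation, and $\xi=(\xi_i)$ induces $\omega$.
The projection $z=(z_{K_i})$ commutes with $B$.
By the uniform approximation following \eqref{eq:theta}, $\theta_z(q)=(\theta_{z_{K_i}}(q))=0$ for all $q$.
Hence $z\le z_K$.
As $z\xi=\xi$, we get $\omega(e)=0$, and $e$ is open by \ref{O:face}.
\end{proof}

\subsection{Self-adjointness}

The involution comes from a second telescoping sum.

\begin{prop}\label{prop:selfadjoint}
The algebra $eA^{**}e$ is a $*$-subalgebra of $U^{**}$.
\end{prop}
\begin{proof}
Let $K$ be a representation, $K_1\subset K$ a closed $A$-invariant subspace, and $g\in B'$ the projection onto $K_1$.
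Since $e\in A^{**}$ is self-adjoint, it commutes with $g$.
We show that $gx(1-g)=0$ for all $x\in eA^{**}e$.
Then $x^*$ leaves every such $K_1$ invariant, so $x^*\in A^{**}$ by \ref{O:reflexive}, as required.

\step{Step 1: an invariant subspace transverse to $K_1$.}
Set $L:=\bigcap_{q\in Q}\ker\theta_g(q)$.
It is $A$-invariant by \eqref{eq:theta}, so the projection $h$ onto $L^\perp$ lies in $B'$.
Each $\theta_g(q)$ has range in $K_1$ and agrees with $\pi(q)$ on $K_1$.
Thus $R$ annihilates $L\cap K_1$, and hence so does $e$.
Also,
\[
\theta_g(p)\theta_g(q)=\pi(p)\theta_g(q)=\theta_g(p)\pi(q),
\]
so $\theta_{1-g}(q)$ has range in $L$.

\step{Step 2: $(1-g)eK\subset L$.}
Take a chain and $\eta\in\ell^2\otimes K$, and put
\[
\xi_j:=\pi(s_j)\eta,\qquad
\zeta_j:=\theta_{1-g}(s_j)\eta=\pi(p_{j+1})(1-g)\xi_{j+1}.
\]
By Step 1, $h\zeta_j=0$.
The vector $\xi_j-\zeta_j=\theta_g(s_j)\eta$ has entries in $K_1$, so $(1-g)\xi_j=\zeta_j-g\zeta_j$.
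Therefore
\begin{align*}
\|h(1-g)\xi_j\|^2\le\|g\zeta_j\|^2
&=\|\zeta_j\|^2-\|(1-g)\xi_j\|^2\\
&\le\|(1-g)\xi_{j+1}\|^2-\|(1-g)\xi_j\|^2.
\end{align*}
Summing over $j$ gives $\|h(1-g)\pi(S_N)\|\le N^{-1/2}$.
By Lemma \ref{lem:support}, $h(1-g)e=0$.

\step{Step 3: conclusion.}
Let $x\in eA^{**}e$ and $\xi\in K$.
By Step 2, the vector $\xi':=x(1-g)\xi=x(1-g)e\xi$ lies in $L\cap eK$.
By Step 2 again, $(1-g)\xi'\in L$, and so $g\xi'\in L\cap K_1$.
By Step 1, $g\xi'=eg\xi'=0$.
\end{proof}

\begin{construction}\label{construction:D}
The \emph{realization} of $Q$ is
\[
D:=A\cap eA^{**}e.
\]
It is a \Cs-subalgebra of $U$ by Proposition \ref{prop:selfadjoint} and the equality $A^{**}\cap U=A$.
Since $e$ lies in the ideal $R^{**}$ of $A^{**}$, we have $D\subset R$.
Moreover, $BD$, $DB$, and $DAD$ are contained in $D$.
\end{construction}

\begin{lem}\label{lem:cutdown}
For every chain and every $N$, there is a positive contraction $u\in D$ with $\|(1-u)\pi(S_N)\|\le2N^{-1/2}$.
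\end{lem}
\begin{proof}
By Proposition \ref{prop:open} and \ref{O:Hay}, $e$ is the unit of $D^{**}$.
So an increasing approximate unit $(u_\lambda)$ of $D$ converges weak* to $e$.
The positive elements $\pi(S_N)^*(1-u_\lambda)\pi(S_N)$ then decrease to $\pi(S_N)^*(1-e)\pi(S_N)$, which has norm at most $1/N$ by \eqref{eq:key}.
By compactness of the quasi-state space of $\mathbb K(\ell^2)\otimes U$, one of them has norm less than $4/N$.
Finally, $(1-u_\lambda)^2\le1-u_\lambda$.
\end{proof}

\section{\texorpdfstring{$\OpBim$}{OpBim} is condensation complete}

We now prove Theorem \ref{thm:main} by splitting $Q$ through its realization.

\begin{construction}
Let $I:=[AD]$ and $J:=[DA]$.
They lie between $D$ and $R$, and $JAI\subset D$.
Letting $Q$ act on them through $\pi$, we define operator bimodules
\[
{}_BX_D:=Q\xz_QI\qquad\text{and}\qquad{}_DY_B:=J\xz_QQ.
\]
For $p,q\in Q$, $r\in R$, $i\in I$, and $j\in J$, we have
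\begin{equation}\label{eq:slide}
\{p,r,q\}\otimes i=p\otimes r\pi(q)i\ \text{ in }X,
\qquad
j\otimes\{p,r,q\}=j\pi(p)r\otimes q\ \text{ in }Y.
\end{equation}
Indeed, for $r\in\pi(Q)$ these are balancing relations, and the general case follows by continuity.
\end{construction}

\subsection{The evaluation and its section}

Let $Z:=J\xz_QQ\xz_QI$, and consider the completely contractive $D$-bimodule map
\[
\mu:Z\to D,\qquad j\otimes q\otimes i\mapsto j\pi(q)i.
\]

\begin{lem}\label{lem:unit}
There are nets of contractive columns $\gamma_\lambda$ over $D$ and contractive matrices $a_\lambda$ over $Q$ such that $\gamma_\lambda^*\pi(a_\lambda)\gamma_\lambda$ is a two-sided approximate identity for $D$.
\end{lem}
\begin{proof}
Let $d\in D$ be a positive contraction and $\varepsilon>0$.
As $D\subset R$, there are $q\in Q$ with $\|q\|<1$ and $c>0$ such that $\|c\pi(q)-d\|<\varepsilon$.
Fix a chain for $q$.
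Given $\delta>0$, choose $N$ with $2N^{-1/2}\le\delta^2$, and take $u$ from Lemma \ref{lem:cutdown}.
Then $\beta:=u\pi(S_N)d$ is a column over $D$ within $\delta^2$ of $\pi(S_N)d$.
By \eqref{eq:average},
\[
\|\pi(a_N)\beta-\beta\|\le3\delta^2
\qquad\text{and}\qquad
\|d^2-c\pi(P_N)\beta\|\le\varepsilon+c\delta^2.
\]
The contractive column $\gamma:=\beta(\beta^*\beta+\delta^2)^{-1/2}$ satisfies $\|\beta(1-\gamma^*\gamma)\|\le\delta$.
Hence
\[
\|\gamma^*\pi(a_N)\gamma-\gamma^*\gamma\|\le3\delta
\qquad\text{and}\qquad
\|d^2(1-\gamma^*\gamma)\|\le\varepsilon+c\delta^2+c\delta.
\]
Both bounds can be made arbitrarily small by choosing first $\varepsilon$ and then $\delta$.
Given $d_1,\dots,d_n\in D$, apply this with $d^2$ a positive multiple of $\sum_k(d_k^*d_k+d_kd_k^*)$.
Then $\gamma^*\gamma$, and with it $\gamma^*\pi(a_N)\gamma$, nearly fixes each $d_k$ on both sides.
\end{proof}

\begin{prop}\label{prop:mu}
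The map $\mu$ is a surjective complete isometry.
\end{prop}
\begin{proof}
For $w=j\otimes q\otimes i$ and $w'=j'\otimes q'\otimes i'$, equation \eqref{eq:slide} gives
\[
w\mu(w')=j\otimes\{q,ij',q'\}\otimes i'=\mu(w)w'.
\]
The outer equality extends to all $w,w'\in Z$.
The elements $w_\lambda:=\gamma_\lambda^*\odot a_\lambda\odot\gamma_\lambda\in Z$ are contractions, and $\mu(w_\lambda)$ is an approximate identity for $D$.
Since $Z$ is a nondegenerate $D$-module, any matrix $w$ over $Z$ satisfies
\[
\|w\|=\lim_\lambda\|w\mu(w_\lambda)\|=\lim_\lambda\|\mu(w)w_\lambda\|\le\|\mu(w)\|.
\]
So $\mu$ is a complete isometry.
Its range is a closed ideal containing an approximate identity, and thus equals $D$.
\end{proof}

We have $Y\xz_BX=J\xz_Q(Q\xz_BQ)\xz_QI$, and $m,\Delta$ are $Q$-bimodule maps.
We may therefore define
\[
\ev:=\mu\circ(\id_J\xz\,m\xz\id_I)
\qquad\text{and}\qquad
\tau:=(\id_J\xz\,\Delta\xz\id_I)\circ\mu^{-1}.
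\]
These are completely contractive $D$-bimodule maps, and $\ev\circ\,\tau=\id_D$.

\subsection{The isomorphism}

Let $V:=X\xz_DY$, with the multiplication $\id\xz\ev\xz\id$.
By Proposition \ref{prop:middle}, there is a complete contraction
\[
\kappa:V\to Q,\qquad p\otimes i\otimes j\otimes q\mapsto\{p,ij,q\}.
\]
It is a bimodule map over both $B$ and $Q$.
By \eqref{eq:slide}, for $v\in V$, $x\in X$, and $y\in Y$,
\begin{equation}\label{eq:actions}
(\id_X\xz\ev)(v\otimes x)=\kappa(v)x
\qquad\text{and}\qquad
(\ev\xz\id_Y)(y\otimes v)=y\kappa(v).
\end{equation}
Consequently,
\begin{equation}\label{eq:product}
vv'=\kappa(v)v'=v\kappa(v')\qquad(v,v'\in V),
\end{equation}
and $\kappa$ is multiplicative.

\begin{prop}\label{prop:kappa}
The map $\kappa$ is a surjective complete isometry which intertwines $\id\xz\,\tau\xz\id$ and $\Delta$.
\end{prop}
\begin{proof}
\step{Complete quotient:}
Write a matrix $q$ over $Q$ of norm $<1$ as $q_1q_2$ with $\|q_1\|,\|q_2\|<1$.
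Take a chain for $q_1$, so that $q=\{P_N,\pi(S_N),q_2\}$.
With $u$ as in Lemma \ref{lem:cutdown},
\[
v:=(P_N\otimes u^{1/2})\odot\big(u^{1/2}\pi(S_N)\odot q_2\big)
\]
is a contractive matrix over $V$, and $\|q-\kappa(v)\|\le2N^{-1/2}$.
By successive approximation, $\kappa$ is a complete quotient map.

\step{Completely contractive inverse:}
By \eqref{eq:product}, the product $vv'$ depends only on $\kappa(v)$ and $\kappa(v')$.
Since $\kappa$ is a complete quotient map, the formula
\[
\nu(\kappa(v)\otimes\kappa(v')):=vv'
\]
defines a complete contraction $\nu:Q\xz_BQ\to V$.
It is balanced over $Q$, because $V$ is associative and $\kappa$ is multiplicative.
By \ref{C:Frobenius} and \ref{C:separable},
\[
\nu(\Delta(pq))=\nu(\Delta(p)q)=\nu(m\Delta(p)\otimes q)=\nu(p\otimes q).
\]
Hence $\nu\Delta\kappa(vv')=vv'$.
Products span a dense subspace of $V$, since $\ev$ has a section.
So $\nu\Delta\kappa=\id_V$, and $\kappa$ is a complete isometry.

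\step{Comultiplication:}
Let $q_0\in Q$ with $\Delta(q_0)=P\odot S$.
For $p,q\in Q$ and $r,r'\in R$,
\[
\Delta\{p,r\pi(q_0)r',q\}=\{p,r,P\}\odot\{S,r',q\}.
\]
This is \ref{C:Frobenius} when $r,r'\in\pi(Q)$, and it follows in general by continuity.
Now take $v=p\otimes id\otimes j\otimes q$ with $d=\mu(j_0\otimes q_0\otimes i_0)$.
Such elements span a dense subspace of $V$.
For $r=ij_0$ and $r'=i_0j$, the left side above is $\Delta\kappa(v)$, and the right side is $(\kappa\xz\kappa)(\id\xz\,\tau\xz\id)(v)$.
\end{proof}

Propositions \ref{prop:mu} and \ref{prop:kappa} prove Theorem \ref{thm:main}. \qed

\subsection{Correspondences and Q-systems}

\begin{proof}[Proof of Corollary \ref{cor:unitary}]
Suppose $Q$ is a correspondence.
We show that the splitting above has the stated properties.

\step{$Y$ is a correspondence:}
The columns over $Q$ form the Hilbert $B$-module $\ell^2(Q)$.
With the nets of Lemma \ref{lem:unit}, consider the completely contractive right module maps
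\[
Y\to\ell^2(Q),\quad j\otimes q\mapsto\{a_\lambda,\gamma_\lambda j,q\},
\qquad\qquad
\ell^2(Q)\to Y,\quad\xi\mapsto\gamma_\lambda^*\odot\xi.
\]
By \eqref{eq:slide}, their composite is left multiplication by $\gamma_\lambda^*\pi(a_\lambda)\gamma_\lambda$, which tends to $\id_Y$ pointwise.
Apply \ref{H:Hilbert} and \ref{H:adjoint}.

\step{$X$ is a correspondence:}
The map $\Delta$, followed by the action of $Q$ on $I$, induces a complete contraction
\[
X\to Q\xz_BI,\qquad q\otimes i\mapsto P\odot\pi(S)i\quad\text{where }\Delta(q)=P\odot S.
\]
It is a section of the quotient map $Q\xz_BI\to X$.
(Balancing over $Q$ implies balancing over $B$, since products span a dense subspace of $Q$.)
By \ref{H:injective}, the Hilbert $D$-module $Q\xz_BD$ is a closed submodule of $Q\xz_BI$.
For $\|q\|<1$, the image of $q\otimes i$ is within $2N^{-1/2}\|i\|$ of $P_N\odot u\pi(S_N)i\in Q\xz_BD$, by Lemma \ref{lem:cutdown}.
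So $X$ is a completely contractive retract of $Q\xz_BD$, and \ref{H:Hilbert} and \ref{H:adjoint} apply again.

\step{Unitarity:}
By \ref{H:adjoint}, $\Delta=m^\dag$, $\tau=\ev^\dag$, and $\kappa^{-1}=\kappa^\dag$.

\step{The unital case:}
Let $\iota:B\to Q$ be the unit, $\iota(b)=1_Qb$.
It is adjointable, and $(\iota^\dag\xz\id)\Delta=\id$.
For $\|q\|<1$, this gives $q=\iota^\dag(P_N)S_N$.
Since $e$ commutes with $B$, \eqref{eq:key} yields $\|(1-e)\pi(q)\|\le\|\iota\|N^{-1/2}$ for all $N$.
So $(1-e)\pi(q)=0$, and similarly $\pi(q)(1-e)=0$ by \eqref{eq:mirror}.
Thus $D=R$.
The identity $q=\{1_Q,\pi(q),1_Q\}$ shows that $\pi$ is bounded below, so $\pi:Q\to D$ is an algebra isomorphism, and $D$ is unital.
Finally, \eqref{eq:actions} with $v=\kappa^{-1}(1_Q)$ says that $\ev$ and $\kappa^{-1}\iota$ satisfy the zig-zag equations.
\end{proof}

\section{Completely bounded condensation algebras}

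We prove Theorem \ref{thm:sharp} using Example \ref{ex:expectation}.
In \S\ref{sec:finite}, we find a projection onto a copy of $M_2=M_2(\bbC)$ which is compatible with two idempotents that cannot be made self-adjoint simultaneously.
In \S\ref{sec:glue}, we glue infinitely many copies of it.

\subsection{A finite dimensional projection}\label{sec:finite}

\begin{lem}\label{lem:finite}
Let $F:=M_2^{\oplus8}$ and $\varepsilon>0$.
There are a unital injective homomorphism $\rho:M_2\to F$, a $\rho(M_2)$-bimodule projection $E_0:F\to\rho(M_2)$ with $\|E_0\|_\cb\le1+\varepsilon$, and idempotents $f_1,f_2\in M_2$, such that $\tr(f_1f_2)\notin\mathbb R$ and
\begin{equation}\label{eq:compatible}
E_0\big(\mathrm C^*(1,\rho(f_l))\big)=\spann\{1,\rho(f_l)\}\qquad(l=1,2).
\end{equation}
\end{lem}
\begin{proof}
Given positive invertible $g_1,\dots,g_8\in M_2$ and $w_k\in\bbC$ with $\sum_kw_k=1$, set
\[
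\rho(a):=(g_k^{1/2}ag_k^{-1/2})_k,
\qquad
E_0((a_k)_k):=\rho\Big(\sum_kw_k\,g_k^{-1/2}a_kg_k^{1/2}\Big).
\]
Then $E_0$ is a bimodule projection onto $\rho(M_2)$.
We have $\|E_0\|_\cb\le1+\varepsilon$ once all $g_k$ are close enough to $1$ and all $w_k$ are close enough to $1/8$.

\step{Step 1: a sufficient condition for \eqref{eq:compatible}.}
Let $f$ be a rank one idempotent, and choose a basis $v_1,v_2$ with $fv_1=v_1$ and $fv_2=0$.
For positive invertible $g$, put
\[
\alpha(g):=\frac{\langle v_1|gv_2\rangle}{\langle v_1|gv_1\rangle},
\qquad
\beta(g):=\frac{\langle v_2|gv_1\rangle}{\langle v_2|gv_2\rangle}.
\]
Then $0\le\alpha\beta<1$, and in this basis,
\[
g^{-1}f^*g=\frac1{1-\alpha\beta}\begin{pmatrix}1&\alpha\\-\beta&-\alpha\beta\end{pmatrix}.
\]
Suppose that
\begin{equation}\label{eq:conditions}
\alpha(g_k)\beta(g_k)\text{ is independent of }k,
\qquad
\sum_kw_k\alpha(g_k)=\sum_kw_k\beta(g_k)=0.
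\end{equation}
By the first condition, the tuples
\[
\left(\begin{pmatrix}a&b\,\alpha(g_k)\\ b'\beta(g_k)&a'\end{pmatrix}\right)_k,
\qquad a,a',b,b'\in\bbC,
\]
form a unital algebra.
It contains $(f)_k$ and $(g_k^{-1}f^*g_k)_k$.
Hence it contains $(g_k^{-1/2}a_kg_k^{1/2})_k$ for every $(a_k)_k\in\mathrm C^*(1,\rho(f))$.
By the second condition, the weighted average of any of these tuples is diagonal.
So \eqref{eq:compatible} holds for $f$.

\step{Step 2: a solution for two projections.}
Let $\sigma_x,\sigma_y,\sigma_z$ be the Pauli matrices, and identify $g=1+x\sigma_x+y\sigma_y+z\sigma_z$ with $(x,y,z)\in\mathbb R^3$.
Take $f_1=(1+\sigma_z)/2$ and $f_2=(1+\sigma_x)/2$.
For suitable orthonormal eigenbases, the functions of Step 1 are
\[
\alpha_1=\frac{x-iy}{1+z},\quad
\beta_1=\frac{x+iy}{1-z},\qquad
\alpha_2=\frac{y-iz}{1+x},\quad
\beta_2=\frac{y+iz}{1-x}.
\]
Fix a small $t>0$, and let the $g_k$ be the eight points $(\pm t,\pm t,\pm t)$.
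At each of them, $\alpha_1\beta_1=\alpha_2\beta_2=c:=2t^2/(1-t^2)<1$.
The gradients of $\alpha_1\beta_1$ and $\alpha_2\beta_2$ there are nonzero multiples of $(x,y,cz)$ and $(cx,y,z)$, so they are linearly independent.

As functions on these eight points, $\alpha_1,\beta_1,\alpha_2,\beta_2$ have the same span as
\[
x+iyz,\qquad y-ixz,\qquad y+ixz,\qquad z-ixy.
\]
These four functions are linearly independent and have mean zero.
Hence the five linear equations
\begin{equation}\label{eq:linear}
\sum_kw_k=1,\qquad\sum_kw_k\alpha_l(g_k)=\sum_kw_k\beta_l(g_k)=0\quad(l=1,2)
\end{equation}
have full rank, and $w_k=1/8$ is a solution.

\step{Step 3: perturbation.}
For real $s$, replace $f_2$ by $\exp(s\sigma_y)f_2\exp(-s\sigma_y)$, and apply $\exp(s\sigma_y)$ to its eigenbasis.
Then $\tr(f_1f_2)=\frac12-\frac i2\sinh(2s)$.
By the implicit function theorem, for small $s$ the points $g_k$ can be moved continuously so that the two real equations $\alpha_1\beta_1=\alpha_2\beta_2=c$ still hold at each of them.
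As \eqref{eq:linear} has full rank, it retains a solution, with $w_k\to1/8$ as $s\to0$.
Thus \eqref{eq:conditions} holds for both idempotents.
It remains to choose $t$ small and then $s\ne0$ small.
\end{proof}

\subsection{A condensation algebra which does not split}\label{sec:glue}

\begin{construction}\label{construction:glue}
Let $\Lambda$ be a family of continuum many infinite subsets of $\bbN$ with pairwise finite intersections.
Since $\Lambda$ has more subsets than $\bbN$ does, we can choose $\Lambda_1\subset\Lambda$ such that
\begin{equation}\label{eq:inseparable}
\Lambda_1\ne\{S\in\Lambda:S\setminus M\text{ is finite}\}\qquad\text{for every }M\subset\bbN.
\end{equation}
Set $\Lambda_2=\Lambda\setminus\Lambda_1$.
With the data of Lemma \ref{lem:finite}, define subspaces of $\ell^\infty(\bbN,F)$ by
\begin{align*}
B&:=\big[\,1,\ c_0(\bbN,F),\ 1_S\,\mathrm C^*(1,\rho(f_l))\ :\ S\in\Lambda_l,\ l=1,2\,\big],\\
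\cD&:=\big[\,1,\ c_0(\bbN,\rho(M_2)),\ 1_S\spann\{1,\rho(f_l)\}\ :\ S\in\Lambda_l,\ l=1,2\,\big].
\end{align*}
Because the intersections are finite, $B$ is a unital \Cs-algebra and $\cD$ is a closed unital subalgebra.
By \eqref{eq:compatible}, applying $E_0$ in each coordinate defines a $\cD$-bimodule projection $E:B\to\cD$ with $\|E\|_\cb\le1+\varepsilon$.
\end{construction}

\begin{prop}\label{prop:notCstar}
The Banach algebra $\cD$ is not isomorphic to a \Cs-algebra.
\end{prop}
\begin{proof}
Suppose it is, and let $\#$ be the resulting involution on $\cD$.
We identify $\rho(M_2)$ with $M_2$.
Central idempotents in a \Cs-algebra are self-adjoint, so $\#$ fixes each $1_{\{n\}}$.
It therefore acts coordinatewise, by conjugate-linear anti-automorphisms $\#_n$ of $M_2$.
By uniqueness of the trace,
\[
\tr(f_2^{\#_n}f_1^{\#_n})=\overline{\tr(f_1f_2)}\ne\tr(f_2f_1).
\]
So there is a $\delta>0$ such that, for every $n$, at least one of the numbers $\delta_l(n):=\|f_l^{\#_n}-f_l\|$, $l=1,2$, is at least $\delta$.

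The quotient of $\cD$ by the closed ideal $c_0(\bbN,M_2)$ is a commutative \Cs-algebra, so its idempotents are self-adjoint.
Applying this to $1_Sf_l$ shows that $\delta_l(n)\to0$ along $S$ whenever $S\in\Lambda_l$.
Let $M=\{n:\delta_1(n)<\delta\}$.
Then $S\setminus M$ is finite for $S\in\Lambda_1$, while $S\cap M$ is finite for $S\in\Lambda_2$.
This contradicts \eqref{eq:inseparable}.
\end{proof}

\begin{lem}\label{lem:corner}
If a condensation algebra $Q$ has a completely bounded splitting through a \Cs-algebra $D$, then $fQf$ is isomorphic as a Banach algebra to a \Cs-algebra for every idempotent $f\in Q$.
\end{lem}
\begin{proof}
Identify $Q$ with $X\xz_DY$, which acts on the left of $X$ and on the right of $Y$ through $\ev$.
The finite sums of elementary tensors form a dense ideal $Q_0$.
Then $fQ_0f$ is a dense ideal in the unital Banach algebra $fQf$, so it contains $f$.
Thus $f=\sum_{k=1}^nx_k\otimes y_k$ with $fx_k=x_k$ and $y_kf=y_k$.
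Define bounded maps $\Phi:fQf\to M_n(D)$ and $\Psi:M_n(D)\to fQf$ by
\[
\Phi(q):=\big(\ev(y_k\otimes qx_l)\big)_{k,l},
\qquad
\Psi\big((d_{kl})\big):=\sum_{k,l}x_kd_{kl}\otimes y_l.
\]
Then $\Phi(q)\Phi(q')=\Phi(qfq')=\Phi(qq')$ and $\Psi\Phi(q)=fqf=q$.
Also $\Phi\Psi(d)=\Phi(f)d\,\Phi(f)$.
Hence $fQf\cong\Phi(f)M_n(D)\Phi(f)$.
The idempotent $\Phi(f)$ is similar to a projection in the unitization of $M_n(D)$, so this corner is isomorphic to a \Cs-algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Apply Example \ref{ex:expectation} to Construction \ref{construction:glue}.
The element $f=1\otimes1$ of $Q=B\xz_\cD B$ is an idempotent, and $f(a\otimes b)f=E(a)E(b)\otimes1$.
The homomorphism $d\mapsto d\otimes1$ is isometric, because multiplication $Q\to B$ is a contractive left inverse.
So $fQf\cong\cD$.
By Proposition \ref{prop:notCstar} and Lemma \ref{lem:corner}, $Q$ has no completely bounded splitting.
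\end{proof}

The counterexample relies on an uncountable family, and we impose no finiteness condition on it.
This leaves two questions open.

\begin{quest}
If $B$ and $Q$ are norm separable, does every condensation algebra $Q$ over $B$ have a completely bounded splitting through a \Cs-algebra?
\end{quest}

\begin{quest}
Suppose $B$ and $Q$ are unital, and $Q$ is finitely generated projective over $B$ on both sides.
Must the condensation algebra $Q$ be isomorphic to a \Cs-algebra?
\end{quest}

\end{document}
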